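\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,setspace,natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setlist{noitemsep}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\alo}{\underline{a}}
\newcommand{\ahi}{\overline{a}}

\begin{document}

\title{Disclosure Games with Arbitrary Evidence Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\onehalfspacing

\begin{abstract}
We study disclosure games in which evidence lies in a standard Borel space and the technology of disclosure is any Borel preorder. \citet{jiang} characterizes the value function of truth-leaning equilibria for countable, well-founded evidence spaces, and proves existence under a further finiteness condition. We remove these restrictions from the characterization and determine when an equilibrium exists. Every game has an essentially unique candidate value function, and its equilibria correspond to the monotone couplings of two explicit measures. A technology admits an equilibrium under every distribution of evidence if and only if Strassen's coupling theorem holds for it. Hence an equilibrium exists whenever the sets of feasible messages are closed, and in particular in every countable game. Existence fails for lexicographic evidence with a continuous coordinate. A completely ordered evidence space guarantees existence exactly when its order has a real representation. As an application, we solve the disclosure of a trading record in closed form for general distributions of returns.

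\medskip\noindent\textsc{JEL Codes:} C72, D82, D83
\end{abstract}

\section{Introduction}\label{sec:intro}

Hard evidence usually consists of measurements. Consider the manager of a new hedge fund who shows investors her recent returns. She cannot invent a return, but she can choose the date at which the reported record begins. Investors understand this and discount what they see. \citet{jiang} solves this problem when each return is either high or low. Actual returns are real numbers, so the manager has a continuum of possible records, and almost every record has probability zero. The same is true of a drug company that reports some of its patients' outcomes, or a firm that reports some of its accounts.

These are \emph{disclosure games}. A sender holds evidence about an unknown state and wants a receiver to take a high action. A \emph{technology of disclosure} says which pieces of evidence she can pass off as her own. The standard solution concept is the truth-leaning equilibrium of \citet{hkp}. With finitely many types it exists, its outcome is unique, and the receiver does as well as he could with commitment.

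With infinitely many types, the known general results need extra assumptions. The main theorem of \citet{jiang} characterizes the sender's value function when the evidence space is countable and has no infinite strictly descending chain. His existence theorem also requires every connected set of evidence to have finitely many minimal elements. His arguments build the equilibrium one equivalence class or one pool at a time, starting from the bottom. In general there is no bottom, and pools may have probability zero. We ask what holds without any of these assumptions.

\subsection{Preview of results}

We allow any standard Borel evidence space, any Borel preorder, and any compact metric state space. The results have three parts.

First, the characterization needs no restriction on the technology. In every game, three conditions determine a function $V$ up to a null set, and $V$ is the sender's value function in any equilibrium (Theorem \ref{thm:value}). It is also the receiver's unique optimal commitment (Proposition \ref{pro:commit}).

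Second, we describe all equilibrium strategies. Types whose evidence looks better than $V$ tell the truth and must be imitated. Types whose evidence looks worse must imitate someone. Suitably weighted, the two groups form two measures of equal mass, and equilibria are the ways of matching them that the technology permits (Theorem \ref{thm:strategy}).

Third, we settle existence. An equilibrium exists under every distribution if and only if stochastic dominance with respect to the technology can always be realized by a coupling (Theorem \ref{thm:exist}). This holds when the sets of feasible messages are closed. So every countable game has an equilibrium (Corollary \ref{crl:countable}). Existence in \emph{every} game is false, however. A continuous version of lexicographic evidence is a counterexample. Our sufficient condition is that, outside a null set, evidence can be described as a subset of a countable list of documents. This condition is also necessary if existence is to survive the addition of one numerical piece of evidence. For completely ordered evidence, existence under every distribution is equivalent to a real representation of the order (Theorem \ref{thm:converse}). For any technology, the games that have an equilibrium are dense (Proposition \ref{pro:dense}).

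We then return to the hedge fund. For general distributions of returns, investors act on the largest likelihood ratio among the truncations of the record, divided by an explicit constant (Proposition \ref{pro:record}).

\subsection{Related literature}

The study of verifiable disclosure begins with \citet{grossman}, \citet{milgrom} and \citet{dye}. For finite type spaces, \citet{hkp} prove existence and the equivalence with commitment, \citet{rappoport} characterizes the receiver-optimal outcome, and \citet{gt} relate truth-leaning to coalition-proofness. \citet{dziuda} and \citet{gao} solve games with a continuum of types under particular evidence structures. The closest paper is \citet{jiang}. We use his framework and extend his characterization, his existence theorem and his application. Our proofs do not rely on his.

Several of our tools come from other fields. The function $V$ is a generalized isotonic regression, and its construction from nested optimal upper sets follows that literature \citep{brunk,rw,jmz}. Lemma \ref{lmm:h} is a version of the representation of betweenness preferences in \citet{dekel}. For finite games, a marriage theorem is used to construct strategies in \citet{hkp15}. We use its continuous counterpart, due to \citet{strassen} and \citet{kko}, together with the duality theorem of \citet{kellerer}. Strassen's theorem is known to fail for some orders that are not closed. \citet{jr} give counterexamples and an approximate version, and the obstruction in Section \ref{sec:example} is of the same kind. What we add is the exact reduction of equilibrium to a coupling problem, and the two descriptions in Theorem \ref{thm:converse} of when that problem is always solvable. The second description rests on an embedding theorem of \citet{hms}.

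\subsection{Outline of the paper}

Section \ref{sec:model} sets up the model. Section \ref{sec:char} gives an example and the main results. Section \ref{sec:record} treats the trading record, and Section \ref{sec:concl} concludes. Proofs are in the appendix.

\section{Disclosure Games}\label{sec:model}

A sender (she) observes evidence $e$ about a state $\omega$ and sends a message $m$. A receiver (he) sees $m$ and chooses an action $a\in\R$. Unless we say otherwise, all sets, functions and kernels are Borel.

\subsection{Evidence}

The state space $\Omega$ is a compact metric space, and $\Delta(\Omega)$ has the weak topology. The evidence space $E$ is a standard Borel space. The pair $(\omega,e)$ has distribution $P$, whose marginal on $E$ is $F$. We fix a version $\nu(e)\in\Delta(\Omega)$ of the conditional distribution of the state given $e$. ``Almost every'' (a.e.) refers to $F$ unless another measure is named.

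\subsection{Messages and technologies of disclosure}

A \emph{technology} is a reflexive and transitive relation $\precsim$ on $E$ whose graph $R=\{(m,e):m\precsim e\}$ is Borel. Type $e$ can send any message in $LC(e)=\{m:m\precsim e\}$. A set $U$ is an \emph{upper contour set} if $m\in U$ and $m\precsim e$ imply $e\in U$. Its complement is a \emph{lower contour set}. The letters $U$ and $L$ always denote such sets.

\subsection{Payoffs}

The sender's payoff is $a$. The receiver's payoff $u_R(a,\omega)$ is continuous. At each belief $\mu\in\Delta(\Omega)$ he has a unique optimal action $\phi(\mu)$. As in \citet{jiang}, $\phi$ is continuous and satisfies
\begin{description}
\item[(In-betweenness)] If $\phi(\mu)<\phi(\mu')$ and $0<\lambda<1$, then $\phi(\mu)<\phi(\lambda\mu+(1-\lambda)\mu')<\phi(\mu')$.
\end{description}
We do not need his monotonicity assumption. The range of $\phi$ is an interval $[\alo,\ahi]$. To avoid trivialities we assume $\alo<\ahi$, and we write $I=(\alo,\ahi)$. The receiver's payoff is fixed throughout, so a game is specified by a technology and a distribution $P$.

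\subsection{Equilibrium}

A \emph{strategy} of the sender is a kernel $\sigma$ from $E$ to $E$ with $\sigma(LC(e)|e)=1$ for all $e$. An \emph{equilibrium} consists of a strategy $\sigma$, an action rule $\ba:E\to\R$ and beliefs $\mu:E\to\Delta(\Omega)$ that satisfy the following conditions.
\begin{description}
\item[(Sender optimality)] For every $e$, the maximum $V(e)=\max_{m\precsim e}\ba(m)$ is attained, and $\sigma(\cdot|e)$ is concentrated on the maximizers.
\item[(Receiver optimality)] $\ba(m)=\phi(\mu(m))$ for every $m$.
\item[(Bayesian consistency)] $\mu$ is a version of the conditional distribution of $\omega$ given $m$ under $P(d\omega,de)\,\sigma(dm|e)$.
\item[(Truth-leaning)] If $\ba(e)=V(e)$, then $\sigma(\{e\}|e)=1$.
\item[(Off-path beliefs)] If $\sigma(\{m\}|e)=0$ for every $e$, then $\mu(m)=\nu(m)$.
\end{description}
We call $V$ the sender's \emph{value function}. It is Borel because $V(e)=\int\ba(m)\,\sigma(dm|e)$. If $E$ is countable and every type has positive probability, this is the definition in \citet{jiang}.

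A message $m$ with $\ba(m)<V(m)$ is optimal for no type, by transitivity. A message with $\ba(m)=V(m)$ is sent by type $m$. So the off-path messages are exactly those with $\ba(m)<V(m)$.\footnote{As usual with a continuum, Bayes' rule leaves beliefs free on a null set of on-path messages. We use this freedom to give every type an optimal message. One can instead set $\ba=\min\{V,\xi\}$ at every message, with $\xi$ the face value defined below. Our construction then works unchanged, except that a null set of types may fail to optimize.}

\subsection{Notation}

If $F(A)>0$, let $\nu(A)=F(A)^{-1}\int_A\nu\,dF$ and $\xi(A)=\phi(\nu(A))$. An inequality involving $\xi(A)$ is understood to hold when $F(A)=0$. The \emph{face value} of $e$ is $\xi(e)=\phi(\nu(e))$.

By Lemma \ref{lmm:h}, there is a continuous function $h:I\times\Omega\to[-1,1]$ such that
\begin{equation}\label{eq:sign}
h(x,\mu):=\int h(x,\omega)\,\mu(d\omega)\quad\text{has the same sign as}\quad\phi(\mu)-x .
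\end{equation}
We fix one such function. Under quadratic loss, $h(x,\omega)$ can be taken proportional to $\omega-x$.

Let $\alpha$ and $\beta$ be finite measures on $E$ of equal mass. We say that $\beta$ \emph{dominates} $\alpha$ if $\alpha(U)\le\beta(U)$ for every upper contour set $U$. A \emph{monotone coupling} of $\alpha$ and $\beta$ is a measure on $E\times E$ that is concentrated on $R$ and has first marginal $\alpha$ and second marginal $\beta$. We will often use the following fact: if two real random variables have the same distribution and one is almost surely at most the other, then they are almost surely equal.

\section{Equilibrium Characterization}\label{sec:char}

\subsection{An illustrative example}\label{sec:example}

Let the state be $0$ or $1$ with equal probability, and let the receiver have quadratic loss. Evidence is a pair $(p,s)\in[0,1]\times\{0,1\}$. The primary evidence $p$ is uniform and independent of the state. The secondary evidence $s$ equals the state, so $\xi(p,s)=s$.

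Suppose first that type $(p,s)$ can send any $(p',s')$ with $p'\le p$. There is an equilibrium in which $(p,0)$ and $(p,1)$ both send $(p,1)$. The receiver takes action $\frac12$ after $(p,1)$ and action $0$ after $(p,0)$. The value function is $V\equiv\frac12$.

Now let the order be lexicographic: $(p',s')\precsim(p,s)$ if $p'<p$, or if $p'=p$ and $s'\le s$. The only change is that $(p,0)$ can no longer send $(p,1)$. She can still send $(p',1)$ for $p'$ as close to $p$ as she likes. A contour set separates $(p,0)$ from $(p,1)$ for at most one $p$, so every contour set of positive probability has face value $\frac12$. Thus $V\equiv\frac12$ satisfies the three conditions of \citet[Theorem 1]{jiang}. By Theorem \ref{thm:value} below, it is the only possible value function, up to a null set.

Yet there is no equilibrium. Almost every bad type $(p,0)$ would have to imitate a good type $(p',1)$, and almost every good type would tell the truth. For the receiver's posterior to be $\frac12$, the reports $p'$ of the bad types must be uniformly distributed. But $p$ is also uniform and $p'<p$, which is impossible.

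Descending chains are not the cause. The same argument applies if the only strict comparisons are $(p',1)\prec(p,0)$ for $p'<p$. The difficulty is that contour sets determine the value function, while strategies require an exact matching. We treat these two problems separately.

\subsection{Main results}

\begin{thm}\label{thm:value}
In every disclosure game there is a function $V:E\to[\alo,\ahi]$ that satisfies the following conditions:
\begin{enumerate}
\item $V$ is non-decreasing with respect to $\precsim$;
\item $\xi(U\cap\{V\le x\})\le x$ for all $x$ and all upper contour sets $U$;
\item $\xi(L\cap\{V\ge x\})\ge x$ for all $x$ and all lower contour sets $L$.
\end{enumerate}
Any two such functions agree almost everywhere. If the game has an equilibrium, then a function $V:E\to[\alo,\ahi]$ is the sender's value function in an equilibrium if and only if it satisfies conditions 1 through 3.
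\end{thm}

Condition 2 says that no group of types who receive at most $x$ can prove, as a group, that it deserves more. Condition 3 is the mirror image. Unlike conditions on the level sets of $V$, these keep their force when every level set is null.

The construction needs no induction. For each rational $q\in I$, the problem
\begin{equation}\label{eq:cut}
\max_U\int_U h(q,\nu(e))\,F(de)
\end{equation}
has a solution $U_q$. We set $V(e)=\sup\{q:e\in U_q\}$, with $\sup\emptyset=\alo$.

To describe strategies, define
\begin{equation}\label{eq:w}
w(e)=\begin{cases}h(V(e),\nu(e))&\text{if }V(e)\in I,\\0&\text{otherwise,}\end{cases}
\qquad \alpha=w^+F,\qquad\beta=w^-F .
\end{equation}
The measure $\alpha$ is the surplus of the types whose face value exceeds their payoff. The measure $\beta$ is the deficit of the types whose face value is below their payoff. Lemma \ref{lmm:balance} shows that they have equal mass and that $\beta$ dominates $\alpha$.

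\begin{thm}\label{thm:strategy}
Let $V$ be as in Theorem \ref{thm:value}. An equilibrium exists if and only if $\alpha$ and $\beta$ have a monotone coupling. A strategy $\sigma$ agrees almost everywhere with an equilibrium strategy if and only if:
\begin{enumerate}
\item $\sigma(\{e\}|e)=1$ for a.e.\ $e$ with $\xi(e)\ge V(e)$;
\item $\int\sigma(B|e)\,\beta(de)=\alpha(B)$ for every $B\subset E$.
\end{enumerate}
In every equilibrium, $\ba=\min\{V,\xi\}$ almost everywhere, and almost no type with $\xi(e)<V(e)$ discloses truthfully.
\end{thm}

We do not have to match types separately within each pool. Because $V$ has the same distribution under $\alpha$ and $\beta$, any monotone coupling automatically pairs types that have the same value.

Say that a technology has the \emph{coupling property} if any two probability measures on $E$, of which the second dominates the first, have a monotone coupling. Say that it is \emph{documentary} on $E_0\subset E$ if there are sets $D_1,D_2,\ldots\subset E_0$ such that, for $m,e\in E_0$,
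\[
m\precsim e\iff\text{every $D_k$ that contains $m$ also contains $e$.}
\]
Here $D_k$ is the set of types who hold the $k$-th document, and a type can imitate another when she holds all of that type's documents.\footnote{In the language of \citet{eo}, the order has a countable multi-utility representation, here with Borel utilities.} A technology is \emph{almost documentary} if every probability measure on $E$ gives probability one to some set on which the technology is documentary.

\begin{thm}[Existence]\label{thm:exist}
Every game with technology $\precsim$ has an equilibrium if and only if $\precsim$ has the coupling property. Every almost documentary technology has this property. If $E$ is a Polish space and $LC(e)$ is closed for every $e$, then $\precsim$ is almost documentary.
\end{thm}

The last condition covers the following evidence structures, whatever the distribution:
\begin{enumerate}
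\item any preorder on a countable set;
\item any technology under which each type has finitely many messages, such as withholding a real signal, omitting observations from a finite sample, or truncating a finite record;
\item the coordinatewise order on $\R^d$ or $\R^{\mathbb N}$, and any other closed preorder on a Polish space;
\item any of these with an added honest type who can only tell the truth.
\end{enumerate}
In the countable case, we obtain the main theorem of \citet{jiang} without his assumption on descending chains, and his existence theorem without any hypothesis.\footnote{This also repairs a step in his proof of sufficiency, which assigns types to messages one at a time without checking that they can send them. Once feasibility is imposed, an early assignment can block a later one. If $e_1$ can send $m_1$ or $m_2$ and $e_2$ can send only $m_1$, then assigning $e_1$ to $m_1$ may leave no room for $e_2$.}

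\begin{crl}\label{crl:countable}
Let $E$ be countable, let $F(\{e\})>0$ for all $e$, and let $\precsim$ be any preorder. An equilibrium exists, and in every equilibrium
\begin{equation}\label{eq:minmax}
V(e)=\max_{U\ni e}\,\inf_{L\ni e}\,\xi(U\cap L)=\min_{L\ni e}\,\sup_{U\ni e}\,\xi(U\cap L).
\end{equation}
This is the only non-decreasing function such that, for every $x$ in its range, $\xi(V^{-1}(x))=x$ and $\xi(A)\ge x$ for every nonempty lower contour set $A$ of the preordered set $V^{-1}(x)$.
\end{crl}

For finite spaces, formulas like \eqref{eq:minmax} are classical in isotonic regression; see \citet{rw}, and \citet{rappoport} for disclosure games.

The next theorem gives two converses to the sufficient condition. Let $\precsim_+$ be the technology on $E\times[0,1]$ under which the sender also holds a number that she can understate: $(m,t')\precsim_+(e,t)$ if $m\precsim e$ and $t'\le t$.

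\begin{thm}\label{thm:converse}
Let $\precsim$ be a technology.
\begin{enumerate}
\item Every game with technology $\precsim_+$ has an equilibrium if and only if $\precsim$ is almost documentary.
\item Suppose that any two types are comparable. Every game with technology $\precsim$ has an equilibrium if and only if there is a function $u:E\to\R$ such that $m\precsim e\iff u(m)\le u(e)$.
\end{enumerate}
\end{thm}

Thus the almost documentary technologies are the largest class that guarantees existence and is closed under adding a numerical piece of evidence.\footnote{The added coordinate cannot be dropped from part 1. Let two sequences in $\{0,1\}^{\mathbb N}$ be able to imitate each other when they differ in finitely many places. The upper contour sets are the tail events, and the coupling property is the exact coupling theorem of \citet{goldstein}. Under fair coin tossing, Lemma \ref{lmm:sep} and the zero-one law force every document to have probability zero or one. Almost all types would then hold the same documents, although equivalence classes are countable.}

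The function $V$ is meaningful even when no equilibrium exists. Suppose that the receiver commits to an action in $[\alo,\ahi]$ after each message. By transitivity, the outcomes that he can implement are the non-decreasing functions of the evidence.

\begin{pro}[Commitment]\label{pro:commit}
In every game, $V$ maximizes $\Ex\,u_R(W(e),\omega)$ among non-decreasing functions $W:E\to[\alo,\ahi]$. Every maximizer equals $V$ almost everywhere.
\end{pro}

So the theorem of \citet{hkp} that commitment has no value holds in every game that has an equilibrium. Finally, existence can always be restored by a small change in the distribution.

\begin{pro}[Approximation]\label{pro:dense}
For every game and every $\varepsilon>0$, there is a distribution $P'$ within $\varepsilon$ of $P$ in total variation such that the game with distribution $P'$ and the same technology has an equilibrium whose value function is everywhere within $\varepsilon$ of $V$.
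\end{pro}

\section{Disclosure of Trading Record}\label{sec:record}

The fund is bad ($\omega=0$) with probability $\pi_1>0$ and good ($\omega=1$) with probability $\pi_2>0$. The investor has quadratic loss.

\subsection{Evidence}

A record is a finite, possibly empty, sequence of returns, each in a Polish space. Its length $T$ is independent of the state, with $\Pr(T=n)=(1-r)r^n$ for some $r\in(0,1)$. Returns are independent draws from $Q_1$ in the bad state and from $Q_2$ in the good state. The two distributions are mutually absolutely continuous, with density $\lambda=dQ_2/dQ_1\in(0,\infty)$. They are otherwise arbitrary.

\subsection{Left censoring technology of disclosure}

For $0\le k\le T$, let $e|_k$ consist of the $k$ most recent returns in $e$. The manager can send any $e|_k$. Let $\Lambda(e)$ be the product of $\lambda$ over the returns in $e$, and let
\[
\Lambda^*(e)=\max_{0\le k\le T}\Lambda(e|_k).
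\]

\subsection{Equilibrium features}

Let $d_n=\sup_A|Q_2^{\otimes n}(A)-Q_1^{\otimes n}(A)|$. It measures how well $n$ returns distinguish the two states. Put
\begin{equation}\label{eq:K}
K=\exp\Big(\sum_{n=1}^\infty\frac{r^n}{n}\,d_n\Big).
\end{equation}

\begin{pro}\label{pro:record}
An equilibrium exists. In every equilibrium, with probability one:
\begin{enumerate}
\item the manager's payoff is $V(e)=\dfrac{\pi_2\Lambda^*(e)}{\pi_2\Lambda^*(e)+\pi_1K}$;
\item she discloses truthfully if and only if $K\Lambda(e)\ge\Lambda^*(e)$;
\item her message contains the longest truncation that attains $\Lambda^*(e)$.
\end{enumerate}
\end{pro}

The investor behaves as if he saw the most favorable truncation and divided its likelihood ratio by $K$. The manager reveals early losses as long as they reduce the likelihood ratio by a factor of at most $K$. With two possible returns, this recovers the value function and the equilibrium features found by \citet{jiang}. With normal returns of equal variance whose means are $\delta$ standard deviations apart, $d_n=2\Phi(\delta\sqrt n/2)-1$.

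\subsection{Comparative statics}

Formula \eqref{eq:K} shows that $K$ is non-decreasing in $r$, so every record is worth less when records tend to be longer. Garbling the returns lowers every $d_n$, so $K$ is also non-decreasing in the Blackwell informativeness of a return. A manager with no favorable truncation has $\Lambda^*=1$, and she is therefore hurt by more informative returns. In all cases $1\le K\le1/(1-r)$.

\section{Conclusion}\label{sec:concl}

A disclosure game splits into two problems. The first determines the sender's payoff from the contour sets, and it always has an essentially unique solution. The second matches imitators to the types they imitate. It has a solution for all countable evidence spaces and all technologies with closed sets of feasible messages, but not for all technologies.

The coupling property is an exact criterion for existence. We have translated it into a condition on the order itself for complete orders and for orders with an added numerical coordinate. We do not have such a translation for an arbitrary Borel preorder. We have also kept two assumptions on the receiver: a compact state space and strict in-betweenness.

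\appendix
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\section{Proofs}

\subsection{Preliminaries}

We use standard facts from \citet{kechris}: Lusin's separation theorem, the Borel isomorphism theorem, the Jankov--von Neumann selection theorem, and the universal measurability and perfect set property of analytic sets. We also use three published results.
\begin{description}
\item[(S)] On a Polish space with a closed partial order, if one probability measure dominates another, then they have a monotone coupling \citep[Theorem 1]{kko}.
\item[(K)] If $\alpha,\beta$ are finite measures of equal mass on $E$ and $C\subset E\times E$ is Borel, then the supremum of $\gamma(C)$ over measures $\gamma$ with marginals $\alpha,\beta$ equals the infimum of $\alpha(A)+\beta(B)$ over $A,B$ with $C\subset(A\times E)\cup(E\times B)$ \citep{kellerer}.
\item[(H)] If $\precsim$ is a complete Borel preorder on $E$, then there are a countable ordinal $\theta$ and a Borel map $f:E\to\{0,1\}^\theta$ such that $m\precsim e\iff f(m)\le_{\mathrm{lex}}f(e)$ \citep[Section 3]{hms}.
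\end{description}

Fix beliefs $\mu^-$ and $\mu^+$ with $\phi(\mu^-)=\alo$ and $\phi(\mu^+)=\ahi$. By in-betweenness, $\phi$ is strictly increasing along the segment from $\mu^-$ to $\mu^+$. Let $b(x)$ be the point of this segment with $\phi(b(x))=x$. The map $b$ is continuous.

\begin{lmm}\label{lmm:h}
There is a continuous $h:I\times\Omega\to[-1,1]$ that satisfies \eqref{eq:sign}.
\end{lmm}

\begin{proof}
We first show that if $\phi(\mu)=\phi(\mu')=x$, then $\phi=x$ on the segment between them. Suppose that $\phi(\mu'')>x$ for some $\mu''$ on it. Any $\mu_1$ strictly between $\mu$ and $\mu''$ has $x<\phi(\mu_1)<\phi(\mu'')$. But $\mu''$ is strictly between $\mu_1$ and $\mu'$, so $\phi(\mu'')<\phi(\mu_1)$, a contradiction. The case $\phi(\mu'')<x$ is symmetric.

Extend $\phi$ to nonzero finite measures by normalizing them. For $x\in I$, let $c=c(x)>0$ satisfy $\phi(\mu^-+c\mu^+)=x$. It is continuous in $x$. Say that $s,t\ge0$ \emph{balance} a nonzero measure $\rho$ if $\phi(\rho+s\mu^++t\mu^-)=x$. Such a pair exists by continuity. Define $\ell(x,\rho)=ct-s$.

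This does not depend on the pair. Let $(s,t)$ and $(s',t')$ balance $\rho$, with $t\le t'$. Adding $(t'-t)(\mu^-+c\mu^+)$ shows that $(s+c(t'-t),t')$ also balances $\rho$. Adding a positive multiple of $\mu^+$ to a measure with $\phi=x$ strictly raises $\phi$. Hence $s'=s+c(t'-t)$.

Sums of balancing pairs balance sums of measures, so $\ell(x,\cdot)$ is additive and positively homogeneous. If $\phi(\rho)>x$, we can take $s=0<t$. If $\phi(\rho)<x$, we can take $t=0<s$. If $\phi(\rho)=x$, we can take $s=t=0$. So $\ell(x,\rho)$ has the sign of $\phi(\rho)-x$. Also $\ell(x,\mu^+)=1$ and $\ell(x,\mu^-)=-c$. Therefore, for real $y$, the number $\ell(x,\mu)-y$ has the sign of
\[
\phi\big(\mu+y^+\mu^-/c(x)+y^-\mu^+\big)-x ,
\]
where $y^\pm=\max\{\pm y,0\}$. This expression is continuous in $(x,\mu)$. So $\{\ell>y\}$ and $\{\ell<y\}$ are open in $I\times\Delta(\Omega)$, and $\ell$ is continuous. The identity $\ell(x,\mu)=\int\ell(x,\delta_\omega)\,\mu(d\omega)$ holds for finitely supported $\mu$, and hence for all $\mu$. Take $h(x,\omega)=\ell(x,\delta_\omega)/\max_{\omega'}|\ell(x,\delta_{\omega'})|$.
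\end{proof}

We record a consequence, which we call \emph{averaging}. If a random belief has $\phi\ge x$ almost surely, then its mean has $\phi\ge x$. The inequality is strict if $\phi>x$ with positive probability. The same holds with the inequalities reversed. For $x\in I$, integrate $h(x,\cdot)$. For $x=\ahi$, apply the result at $y\in I$ and let $y\uparrow\ahi$. For the strict inequality at $x=\alo$, choose $y\in I$ such that $\phi>y$ on an event of positive probability. The mean on that event has $\phi>y$, and in-betweenness completes the argument.

\begin{lmm}\label{lmm:sep}
Let $A,B\subset E$ be such that there are no $m\in A$ and $e\in B$ with $m\precsim e$. Then some upper contour set contains $A$ and is disjoint from $B$.
\end{lmm}

\begin{proof}
The downward closure $B'$ of $B$ is analytic and disjoint from $A_0=A$. If $A_n$ is Borel and disjoint from $B'$, then its upward closure is analytic and disjoint from $B'$. By Lusin's theorem, this closure lies in a Borel set $A_{n+1}$ disjoint from $B'$. The set $\bigcup_nA_n$ is as required.
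\end{proof}

\subsection{Proof of Theorems \ref{thm:value} and \ref{thm:strategy}}

The proof consists of four lemmas. For $x\in I$, write $s_x(A)=\int_Ah(x,\nu(e))\,F(de)$. When $F(A)>0$, it has the sign of $\xi(A)-x$.

\begin{lmm}[Existence and uniqueness of $V$]\label{lmm:V}
Some $V:E\to[\alo,\ahi]$ satisfies conditions 1 through 3 of Theorem \ref{thm:value}. Any two such functions agree almost everywhere.
\end{lmm}

\begin{proof}
Fix $q\in\Q\cap I$ and let $d(U)=\sup_{U'}s_q(U')-s_q(U)\ge0$. Since $d(U\cup U')+d(U\cap U')=d(U)+d(U')$, the function $d$ is subadditive. Choose upper contour sets $U^n$ with $d(U^n)\le2^{-n}$. Then $d(\bigcup_{n\ge k}U^n)\le2^{1-k}$, so $U_q=\bigcap_k\bigcup_{n\ge k}U^n$ solves \eqref{eq:cut}. Comparing $U_q$ with $U_q\setminus L$ and with $U_q\cup U$ gives
\begin{equation}\label{eq:opt}
\xi(L\cap U_q)\ge q\quad\text{and}\quad\xi(U\setminus U_q)\le q\qquad\text{for all }L,U.
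\end{equation}
If $q<q'$, then \eqref{eq:opt} gives $q'\le\xi(U_{q'}\setminus U_q)\le q$. So $U_{q'}\setminus U_q$ is null.

The function $V(e)=\sup\{q:e\in U_q\}$ is non-decreasing. Outside one null set, $V(e)>q$ implies $e\in U_q$, and $V(e)<q$ implies $e\notin U_q$. Let $x\in(\alo,\ahi]$, and let $q$ increase to $x$ with $q<x$. Then $\one_{U_q}\to\one_{\{V\ge x\}}$ almost everywhere. If $L\cap\{V\ge x\}$ has positive probability, it follows that $\nu(L\cap U_q)\to\nu(L\cap\{V\ge x\})$. Condition 3 now follows from \eqref{eq:opt} and the continuity of $\phi$. It is trivial for other $x$. Condition 2 follows in the same way as $q$ decreases to $x$.

Let $V$ and $W$ both satisfy the conditions, and let $x<y$ be rational. The set $D=\{V\le x\}\cap\{W\ge y\}$ has $\xi(D)\le x$ by condition 2 for $V$. It has $\xi(D)\ge y$ by condition 3 for $W$. So it is null, and $W\le V$ almost everywhere. By symmetry, $W=V$ almost everywhere.
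\end{proof}

\begin{lmm}[Balance]\label{lmm:balance}
Let $V$ satisfy conditions 1 through 3. Then $\xi=V$ almost everywhere on $\{V\notin I\}$. The measures $\alpha$ and $\beta$ in \eqref{eq:w} have equal mass, $V$ has the same distribution under both, and $\beta$ dominates $\alpha$.
\end{lmm}

\begin{proof}
Condition 2 gives $\xi(\{V=\alo\})\le\alo$. By averaging, $\xi(e)=\alo$ for a.e.\ $e$ in this set. The set $\{V=\ahi\}$ is treated symmetrically.

Take $y=x_0<\dots<x_n=z$ in $I$. Since $U\cap\{V>x_{i-1}\}$ is an upper contour set, condition 2 gives
\[
s_{x_i}\big(U\cap\{x_{i-1}<V\le x_i\}\big)\le0 .
\]
Sum over $i$ and let the mesh go to zero. Since $h$ is bounded and continuous, we obtain the first inequality below. The second follows in the same way from condition 3.
\[
\int_{U\cap\{y<V\le z\}}w\,dF\le0,\qquad\int_{L\cap\{y\le V<z\}}w\,dF\ge0 .
\]
Letting $y\downarrow\alo$ and $z\uparrow\ahi$ in the first gives $\int_Uw\,dF\le0$ for all $U$. Taking $L=E$, $y\downarrow x$ and $z\uparrow\ahi$ in the second gives $\int_{\{V>x\}}w\,dF\ge0$ for $x\in[\alo,\ahi)$. As $\{V>x\}$ is an upper contour set and $w=0$ on $\{V\notin I\}$, this integral is zero for every real $x$. The claims follow.
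\end{proof}

\begin{lmm}[Sufficiency]\label{lmm:suff}
Let $V:E\to[\alo,\ahi]$ be non-decreasing, with $\xi=V$ almost everywhere on $\{V\notin I\}$. Define $w,\alpha,\beta$ by \eqref{eq:w}, and suppose that $V$ has the same distribution under $\alpha$ and $\beta$. Then any strategy satisfying conditions 1 and 2 of Theorem \ref{thm:strategy} agrees almost everywhere with the strategy of an equilibrium whose value function is $V$. Such a strategy exists if $\alpha$ and $\beta$ have a monotone coupling.
\end{lmm}

\begin{proof}
For the last claim, disintegrate the coupling as $\beta(de)\sigma(dm|e)$. Then redefine $\sigma(\cdot|e)=\delta_e$ wherever $w(e)\ge0$ or $\sigma(LC(e)|e)<1$. This changes $\sigma$ only on a $\beta$-null set.

Now let $\sigma$ satisfy the two conditions. The measure $\gamma=\beta(de)\sigma(dm|e)$ is a monotone coupling of $\alpha$ and $\beta$. Under $\gamma$, we have $V(m)\le V(e)$ and the two sides have the same distribution. Hence $V(m)=V(e)$ holds $\gamma$-a.e. So does $w(m)>0$. Let
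\[
G=\big\{e:\ w(e)<0\ \text{ and }\ \sigma\big(\{m:V(m)=V(e),\ w(m)>0\}\,\big|\,e\big)=1\big\}.
\]
Then $G$ is a subset of $\{\xi<V\}$ and differs from it by a null set. Redefine $\sigma(\cdot|e)=\delta_e$ for $e\notin G$, which changes $\sigma$ on a null set. Set $\ba=\xi$ on $G$ and $\ba=V$ elsewhere.

For $m\precsim e$ we have $\ba(m)\le V(m)\le V(e)$. A type outside $G$ obtains $V(e)$ by telling the truth. A type in $G$ sends messages outside $G$ that have the same value, so she also obtains $V(e)$. Thus sender optimality holds, with value function $V$. Truth-leaning holds because $\ba(e)<V(e)$ on $G$. The set of off-path messages is $G$.

It remains to define beliefs. Let $S$ be the distribution of $m$, and let $\mu_0$ be a version of the conditional distribution of $\omega$ given $m$. Almost surely $V(m)=V(e)$, and $\omega$ is independent of $m$ given $e$. So for $B\subset\{V\in I\}$,
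\begin{equation}\label{eq:bayes}
\int_Bh(V(m),\mu_0(m))\,S(dm)=\Ex\big[h(V(e),\omega)\one_B(m)\big]=\int w(e)\,\sigma(B|e)\,F(de).
\end{equation}
The right side equals $\alpha(B)-\int\sigma(B|e)\,\beta(de)=0$. Hence $\phi(\mu_0)=V$ holds $S$-a.e.\ on $\{V\in I\}$. Messages in $\{V\notin I\}$ are sent only truthfully. So on that set $S=F$, and $\phi(\mu_0)=\xi=V$ almost everywhere.

Finally, $S(G)=0$. Set $\mu=\nu$ on $G$. Outside $G$, set $\mu=\mu_0$ where $\phi(\mu_0)=V$, and $\mu=b(V)$ on the remaining $S$-null set. Then Bayesian consistency, receiver optimality and the condition on off-path beliefs all hold.
\end{proof}

\begin{lmm}[Necessity]\label{lmm:nec}
Let $(\sigma,\ba,\mu)$ be an equilibrium with value function $V$. Then $V$ satisfies conditions 1 through 3 of Theorem \ref{thm:value}, and $\sigma$ satisfies conditions 1 and 2 of Theorem \ref{thm:strategy}. The last sentence of Theorem \ref{thm:strategy} also holds.
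\end{lmm}

\begin{proof}
The function $V$ is non-decreasing by transitivity, and it takes values in $[\alo,\ahi]$. If $m$ is optimal for $e$, then $V(e)=\ba(m)\le V(m)\le V(e)$. So almost surely
\begin{equation}\label{eq:same}
V(e)=V(m)=\phi(\mu(m)).
\end{equation}
Let $G=\{\ba<V\}$ be the set of off-path messages. Types outside $G$ tell the truth, and types in $G$ do not. On $G$ we have $\xi=\ba<V$. Define $w,\alpha,\beta$ from $V$ by \eqref{eq:w}.

Let $x\in\{\alo,\ahi\}$, and suppose that $A=\{V=x\}$ has positive probability. By \eqref{eq:same}, the events $e\in A$ and $m\in A$ coincide almost surely. So $\nu(A)$ is an average of beliefs $\mu(m)$ with $\phi=x$, and $\xi(A)=x$. Since $x$ is an extreme value of $\phi$, averaging gives $\xi(e)=x$ for a.e.\ $e\in A$.

The identity \eqref{eq:bayes} holds with $\mu$ in place of $\mu_0$, and its left side is zero by \eqref{eq:same}. Its right side is also zero for $B\subset\{V\notin I\}$. Thus, for all $B$,
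\[
\int_{B\setminus G}w\,dF=\int_G(-w(e))\,\sigma(B|e)\,F(de)\ge0 .
\]
So $w\ge0$ almost everywhere outside $G$. Together with the previous paragraph, this shows that $G=\{\xi<V\}$ up to a null set. Condition 1 and the last sentence of Theorem \ref{thm:strategy} follow. The display is then condition 2 of that theorem.

We now prove condition 3 of Theorem \ref{thm:value}; condition 2 is symmetric. Let $C\subset\R$. If $e\in L\cap V^{-1}(C)$, then almost surely $m\in L\cap V^{-1}(C)$. Therefore $\alpha$ gives this set at least as much mass as $\beta$ does:
\begin{equation}\label{eq:slice}
\int_{L\cap V^{-1}(C)}w\,dF\ge0 .
\end{equation}
Let $A=L\cap\{V\ge x\}$ have positive probability. Under $F(\cdot|A)$, let $\eta(v)$ be the conditional mean of $\nu(e)$ given $V(e)=v$. By \eqref{eq:slice}, $h(v,\eta(v))\ge0$ for almost every value $v\in I$, so $\phi(\eta(v))\ge v$. If $v\notin I$ has positive probability, then $\phi(\eta(v))=v$ by averaging. Hence $\nu(A)$ is an average of beliefs with $\phi\ge x$, and $\xi(A)\ge x$.
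\end{proof}

To finish, note that by Lemma \ref{lmm:V} the measures $\alpha$ and $\beta$ do not depend on the version of $V$. If an equilibrium exists, Lemma \ref{lmm:nec} shows that $\beta(de)\sigma(dm|e)$ is a monotone coupling of them, and it gives all the ``only if'' statements. Conversely, given a monotone coupling, Lemmas \ref{lmm:balance} and \ref{lmm:suff} apply to any $V$ that satisfies conditions 1 through 3. They give all the ``if'' statements. \qed

\subsection{Proof of Theorem \ref{thm:exist}}

\begin{proof}
The coupling property implies existence by Lemma \ref{lmm:balance} and Theorem \ref{thm:strategy}. (If $\alpha=\beta=0$, the zero measure is a monotone coupling.)

Conversely, suppose that every game has an equilibrium. Let $\alpha_0,\beta_0$ be probability measures such that $\beta_0$ dominates $\alpha_0$. Consider
\[
P=\tfrac12\,\mu^+\otimes\alpha_0+\tfrac12\,\mu^-\otimes\beta_0,\qquad x=\phi\big(\tfrac12\mu^++\tfrac12\mu^-\big)\in I .
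\]
Since $h(x,\mu^+)=-h(x,\mu^-)>0$, we have $s_x=c(\alpha_0-\beta_0)$ for some $c>0$. So $\xi(U)\le x\le\xi(L)$ for all $U$ and $L$, and the constant $V\equiv x$ satisfies conditions 1 through 3. Its measures are $\alpha=c(\alpha_0-\beta_0)^+$ and $\beta=c(\alpha_0-\beta_0)^-$. By Theorem \ref{thm:strategy} they have a monotone coupling $\gamma$. Add to $\gamma/c$ the measure $\alpha_0\wedge\beta_0$, placed on the diagonal. The result is a monotone coupling of $\alpha_0$ and $\beta_0$.

Next, let $\precsim$ be almost documentary, and let $\beta_0$ dominate $\alpha_0$. Choose $E_0$ and $(D_k)$ for the measure $(\alpha_0+\beta_0)/2$. Define $d:E_0\to\{0,1\}^{\mathbb N}$ by $d(e)=(\one_{D_k}(e))_k$. Let $W$ be an upper set for the coordinatewise order on $\{0,1\}^{\mathbb N}$. Lemma \ref{lmm:sep}, applied to $d^{-1}(W)$ and $E_0\setminus d^{-1}(W)$, gives an upper contour set $U$ with $U\cap E_0=d^{-1}(W)$. So the image of $\beta_0$ under $d$ dominates the image of $\alpha_0$. By (S), the images are the laws of random sequences $X\le Y$. Given $(X,Y)$, draw $m$ from $\alpha_0(\cdot\,|\,d=X)$ and $e$ from $\beta_0(\cdot\,|\,d=Y)$. Then $m$ has law $\alpha_0$, $e$ has law $\beta_0$, and $d(m)\le d(e)$ almost surely. Thus $m\precsim e$ almost surely.

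Finally, let $E$ be Polish with each $LC(e)$ closed. Let $(O_k)$ be a countable base, and let $A_k$ be the upward closure of $O_k$. If $m\precsim e$, then every $A_k$ containing $m$ contains $e$. If $m\not\precsim e$, then some $O_k$ contains $m$ and misses $LC(e)$, so $m\in A_k$ and $e\notin A_k$. The sets $A_k$ are analytic. Hence any probability measure gives full mass to a Borel set $E_0$ such that every $D_k=A_k\cap E_0$ is Borel.
\end{proof}

\subsection{Proof of Corollary \ref{crl:countable}}

\begin{proof}
Existence follows from Theorem \ref{thm:exist} with the discrete topology. There are no nonempty null sets, so $V$ is unique. Let $U^*=\{V\ge V(e)\}$ and $L^*=\{V\le V(e)\}$. Conditions 2 and 3 give $\xi(U\cap L^*)\le V(e)\le\xi(U^*\cap L)$ for all $U$ and $L$ that contain $e$. This proves \eqref{eq:minmax}.

If $A$ is a lower contour set of $V^{-1}(x)$, then $A\cup\{V<x\}$ is a lower contour set of $E$, and condition 3 gives $\xi(A)\ge x$. Condition 2 with $U=\{V\ge x\}$ gives $\xi(V^{-1}(x))\le x$. So $V$ has the stated properties.

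Conversely, let $V$ be any function with these properties. By averaging, every nonempty upper contour set of a level set $V^{-1}(v)$ has $\xi\le v$. Splitting $U\cap\{V\le x\}$ and $L\cap\{V\ge x\}$ along the level sets and averaging again gives conditions 2 and 3.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

\begin{proof}[Proof of part 1]
If $\precsim$ is almost documentary, then so is $\precsim_+$. Given a measure on $E\times[0,1]$, choose $E_0$ and $(D_k)$ for its first marginal. Then use the documents $D_k\times[0,1]$ and $E_0\times[q,1]$ for rational $q\in[0,1]$. Theorem \ref{thm:exist} gives existence.

Conversely, let $F$ be a probability measure such that $\precsim$ is not documentary on any set of $F$-probability one. We show that $\precsim_+$ lacks the coupling property.

The pseudometric $F(A\triangle B)$ is separable. Choose upper contour sets $U_1,U_2,\ldots$ that are dense among all upper contour sets, and let
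\[
\bar R=\{(m,e):\ m\in U_k\Rightarrow e\in U_k\text{ for all }k\}\supset R .
\]
Suppose that every measure with both marginals $F$ gives $\bar R\setminus R$ mass zero. By (K), there are covers $(A_n\times E)\cup(E\times B_n)$ of $\bar R\setminus R$ with $F(A_n)+F(B_n)\le2^{-n}$. The set $N=\limsup_n(A_n\cup B_n)$ is null, and $R$ agrees with $\bar R$ on $(E\setminus N)^2$. This contradicts the choice of $F$.

So there is a probability measure $\zeta$ concentrated on $\bar R\setminus R$ whose marginals are at most $CF$ for some constant $C$. Let $(m,e)$ have law $\zeta$. For any upper contour set $U$,
\begin{equation}\label{eq:closure}
\Pr(m\in U,\ e\notin U)\le2C\inf_kF(U\triangle U_k)=0 .
\end{equation}
Let $z$ be uniform on $[0,1]$ and independent of $(m,e)$. Fix a Borel isomorphism $\iota:E\times E\times[0,1]\to[0,1]$, and put $t=\iota(m,e,z)$. Then $t$ determines $(m,e)$, and the law of $t$ given $(m,e)$ has no atoms. Let $\alpha_0$ be the law of $(m,t)$ and $\beta_0$ the law of $(e,t)$.

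We claim that $\beta_0$ dominates $\alpha_0$. Let $W$ be an upper contour set for $\precsim_+$. For $y\in E$, put $\tau(y)=\inf\{q\in\Q\cap[0,1]:(y,q)\in W\}$, with $\inf\emptyset=2$. For $s\in[0,1]$,
\[
s>\tau(y)\ \Rightarrow\ (y,s)\in W\ \Rightarrow\ s\ge\tau(y).
\]
Applying \eqref{eq:closure} to the rational sections of $W$ gives $\tau(e)\le\tau(m)$ almost surely. Also $\Pr(t=\tau(m))=0$, since $t$ has no conditional atoms. Hence
\[
\alpha_0(W)\le\Pr(t>\tau(m))\le\Pr(t>\tau(e))\le\beta_0(W).
\]

Now suppose that $(m',t')\precsim_+(e'',t'')$ almost surely, where the two pairs have laws $\alpha_0$ and $\beta_0$. Then $t'\le t''$ and they have the same law, so $t'=t''$. Almost surely, $m'$ and $e''$ are therefore the first two coordinates of $\iota^{-1}(t')$. So $(m',e'')$ has law $\zeta$, and $m'\not\precsim e''$ almost surely. This is a contradiction. By Theorem \ref{thm:exist}, some game with technology $\precsim_+$ has no equilibrium.
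\end{proof}

\begin{proof}[Proof of part 2]
If $u$ represents $\precsim$, then the sets $\{u\ge q\}$ for rational $q$ are documents, and Theorem \ref{thm:exist} applies.

Conversely, take $f$ and $\theta$ from (H). For $\eta<\theta$, let $S_\eta$ be the set of $s\in\{0,1\}^\eta$ such that both extensions $s0$ and $s1$ are initial segments of points of $f(E)$. This set is analytic.

Suppose that every $S_\eta$ is countable. For $s\in S_\eta$, let $D_s$ be the set of $e$ such that the restriction of $f(e)$ to the coordinates up to and including $\eta$ is lexicographically at least $s1$. These are countably many upper contour sets. If $m\prec e$, then the common initial segment $s$ of $f(m)$ and $f(e)$ has $e\in D_s$ and $m\notin D_s$. Enumerating the sets as $D_1,D_2,\ldots$, we find that $u=\sum_k2^{-k}\one_{D_k}$ represents $\precsim$.

So if there is no representation, some $S_\eta$ is uncountable. It then contains a Cantor set, and carries an atomless probability measure $\rho$. For $i=0,1$, choose a universally measurable map $e_i:S_\eta\to E$ such that $f(e_i(s))$ begins with $si$. Let $\alpha_0$ be the law of $e_1$ and $\beta_0$ the law of $e_0$ under $\rho$. If $s<_{\mathrm{lex}}s'$, then $e_0(s)\prec e_1(s)\prec e_0(s')$. So an upper contour set separates $e_0(s)$ from $e_1(s)$ for at most one $s$. Hence $\alpha_0(U)=\beta_0(U)$ for all $U$.

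Suppose that $m\precsim e$ almost surely, with laws $\alpha_0$ and $\beta_0$. We show by transfinite induction that $f(m)$ and $f(e)$ agree almost surely at each coordinate $\kappa<\eta$. If they agree at the countably many earlier coordinates, then $f(m)_\kappa\le f(e)_\kappa$. These two variables have the same law, so they are equal. But $f(m)_\eta=1$ and $f(e)_\eta=0$, which gives $e\prec m$, a contradiction. So the coupling property fails, and Theorem \ref{thm:exist} applies.
\end{proof}

\subsection{Proof of Proposition \ref{pro:commit}}

\begin{proof}
Write $u_R(a,\mu)$ for the receiver's expected payoff. It is strictly increasing in $a$ on $[\alo,\phi(\mu)]$. Indeed, let $\alo\le x<y\le\phi(\mu)$. Some mixture of $\mu$ and $b(x)$ has optimal action $y$. Action $y$ is strictly better than $x$ under the mixture and strictly worse under $b(x)$, so it is strictly better under $\mu$. Similarly, $u_R(\cdot,\mu)$ is strictly decreasing on $[\phi(\mu),\ahi]$.

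Let $J(W)=\Ex\,u_R(W(e),\omega)$, and let $W$ be non-decreasing. We show that $J(W)\le J(W\vee V)$, strictly if $F(W<V)>0$. Take a grid $\alo=x_0<\dots<x_n=\ahi$, and let $\lfloor\cdot\rfloor$ round down to it. With $A_s=\{W<s\le V\}$,
\begin{equation}\label{eq:grid}
J(\lfloor W\vee V\rfloor)-J(\lfloor W\rfloor)=\sum_{i=1}^n\int_{A_{x_i}}\big[u_R(x_i,\nu(e))-u_R(x_{i-1},\nu(e))\big]F(de).
\end{equation}
Condition 3 gives $\xi(A_{x_i})\ge x_i$, so every term is nonnegative. Refining the grid gives the weak inequality.

Suppose that $F(W<V)>0$. Choose $x<y$ in $I$ such that $D=\{W\le x\}\cap\{V\ge y\}$ has positive probability. Choose $t\in(x,y)$ that is not an atom of the law of $V$ or of $W$. By condition 3, $\xi(D)\ge y$, $\xi(A_t\cap\{V\ge y\})\ge y$ and $\xi(A_t\cap\{V<y\})\ge t$. So $\xi(A_t)>t$. Moreover $F(A_s\triangle A_t)\to0$ as $s\to t$. Hence there is $\delta\in(0,1)$ with $t+\delta<y$ such that, for all $s\in[t,t+\delta]$, the belief proportional to $\int(\one_{A_s}-\delta\one_D)\,\nu\,dF$ has $\phi>t+\delta$.

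Use grids that contain $t$ and $t+\delta$. Each term of \eqref{eq:grid} with $t<x_i\le t+\delta$ is at least $\delta$ times the same integral over $D$. So the sum is at least
\[
\delta F(D)\big[u_R(t+\delta,\nu(D))-u_R(t,\nu(D))\big]>0 ,
\]
and this bound does not depend on the grid.

The symmetric argument rounds up and applies condition 2 to the sets $\{V\le s<W\}$. It gives $J(W\vee V)\le J(V)$, strictly if $F(W>V)>0$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:dense}}

\begin{proof}
Let $0<\delta<\varepsilon$ be small. Choose $y<z$ in $I$ such that $N=\{V\in I\setminus(y,z]\}$ has $F(N)<\delta$. Let $c>0$ be a lower bound for $h(x,\mu^+)$ and $-h(x,\mu^-)$ on $[y,z]$. Choose a grid $y=x_0<\dots<x_n=z$ of mesh less than $\delta$, such that $|h(x,\omega)-h(x_i,\omega)|\le c\delta$ for all $\omega$ and all $x\in[x_{i-1},x_i]$. Let $B_i=\{x_{i-1}<V\le x_i\}$. Define $V'=x_i$ on $B_i$ and $V'=V$ elsewhere. Then $V'$ is non-decreasing and within $\delta$ of $V$.

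Let $\alpha_i,\beta_i$ be the restrictions of $\alpha,\beta$ to $B_i$. By Lemma \ref{lmm:balance} and its proof, they have equal mass and $\beta_i$ dominates $\alpha_i$. If $R\subset(A\times E)\cup(E\times B)$, then Lemma \ref{lmm:sep} gives an upper contour set $U$ with $E\setminus A\subset U\subset B$. Hence
\[
\alpha_i(A)+\beta_i(B)\ge\alpha_i(A)+\alpha_i(U)\ge\alpha_i(E).
\]
By (K), there is a measure $\gamma_i$ on $R$ with marginals $\alpha_i'\le\alpha_i$ and $\beta_i'\le\beta_i$, and with mass at least $\alpha_i(E)-c\delta/n$.

The signed measures $\rho_i=\alpha_i'-\beta_i'-s_{x_i}(\cdot\cap B_i)$ have total variations that sum to at most $3c\delta$. Let $P'$ be the normalization of
\[
\one_{\{e\notin N\}}P+\sum_{i=1}^n\Big(\frac{\mu^+\otimes\rho_i^+}{h(x_i,\mu^+)}+\frac{\mu^-\otimes\rho_i^-}{-h(x_i,\mu^-)}\Big).
\]
We have removed mass at most $\delta$ and added mass at most $3\delta$, so $P'$ is within $\varepsilon$ of $P$ for small $\delta$. The measures \eqref{eq:w} of $V'$ under $P'$ are a common multiple of $\sum_i\alpha_i'$ and $\sum_i\beta_i'$. The same multiple of $\sum_i\gamma_i$ is a monotone coupling of them, and it preserves $V'$. Face values on $\{V'\notin I\}$ are unchanged. Lemma \ref{lmm:suff} gives an equilibrium with value function $V'$.
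\end{proof}

\subsection{Proof of Proposition \ref{pro:record}}

\begin{proof}
Each type has finitely many messages, so an equilibrium exists by Theorem \ref{thm:exist}. Let $F_1$ and $F_2$ be the laws of the record in the bad and the good state. Then $F_2=\Lambda F_1$ and $\xi=\pi_2\Lambda/(\pi_2\Lambda+\pi_1)$.

Under $F_1$, the variable $\log\Lambda^*$ is the maximum of a random walk $(S_n)$ with $S_0=0$, up to an independent geometric time. By the identity of \citet{spitzer}, this maximum is compound Poisson, with L\'evy measure $\sum_{n\ge1}(r^n/n)\Pr(S_n\in\cdot\,)$ restricted to $(0,\infty)$. Since $\Ex(\exp S_n-1)^+=d_n$, we obtain $\int\Lambda^*dF_1=K$. Put $g=\Lambda-\Lambda^*/K$.

The next step is a renewal argument of the kind used in optimal stopping by \citet{dlt}. Let $U$ be an upper contour set. Write each $e\in U$ as its shortest truncation $m$ in $U$, preceded by a record $e'$ of earlier returns. The geometric law is memoryless. So under $F_1$, given $e\in U$ and $m$, the record $e'$ has law $F_1$. Also
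\[
\Lambda(e)=\Lambda(m)\Lambda(e'),\qquad\Lambda^*(e)=\max\{\Lambda^*(m),\Lambda(m)\Lambda^*(e')\}.
\]
Since $\int\Lambda\,dF_1=1$ and $\Lambda^*\ge1$, it follows that
\begin{equation}\label{eq:renew}
\int_Ug\,dF_1\le0,\quad\text{with equality if $\Lambda^*(m)=\Lambda(m)$ for every minimal $m\in U$.}
\end{equation}
Equality holds for the sets $\{\Lambda^*\ge y\}$ and $\{\Lambda^*>y\}$. It also holds for $U^k=\{e:T\ge k,\ \Lambda(e|_k)=\Lambda^*(e|_k)\}$.

Let $V$ be the function in part 1. It is non-decreasing and takes values in $(0,1)$. Fix $x\in(0,1)$ and let $c=\pi_1x/(\pi_2(1-x))$, so that $\{V\ge x\}=\{\Lambda^*\ge cK\}$. The set $A=L\cap\{V\ge x\}$ is $\{V\ge x\}$ minus an upper contour set contained in it. So \eqref{eq:renew} gives $\int_Ag\,dF_1\ge0$. Hence $F_2(A)\ge cF_1(A)$, which means $\xi(A)\ge x$. Similarly, $A'=U\cap\{V\le x\}$ equals $(U\cup\{V>x\})\setminus\{V>x\}$. So $\int_{A'}g\,dF_1\le0$ and $\xi(A')\le x$. The cases $x\notin(0,1)$ are trivial. Part 1 now follows from Theorem \ref{thm:value}. Part 2 follows from Theorem \ref{thm:strategy}, because $\xi\ge V$ exactly when $g\ge0$.

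For part 3, note that with two states $h(x,\mu)$ is a positive function of $x$ times $\phi(\mu)-x$. A direct computation then gives $wF=\psi(V)\,gF_1$ for a positive function $\psi$. In any equilibrium, the coupling $\beta(de)\sigma(dm|e)$ preserves $V$. Dividing it by $\psi(V)$ gives a monotone coupling of $g^+F_1$ and $g^-F_1$. These measures give equal mass to $U^k$, and $m\in U^k$ implies $e\in U^k$. So $e\in U^k$ implies $m\in U^k$ almost surely, for every $k$. This is also true for truthful types. If the longest truncation attaining $\Lambda^*(e)$ has length $k$, then $e\in U^k$. Hence $m\in U^k$, and $m$ has length at least $k$.
\end{proof}

\end{document}
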